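\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\vspace{0.6cm}\par\textbf{#1}\par\nopagebreak\vspace{0.4cm}}
\newcommand{\head}[1]{\vspace{0.3cm}\par\textsc{#1}}

\begin{document}

\begin{center}
{\bfseries Kloosterman sums with primes and congruences\\ in two prime variables for almost all moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

{\small
\textbf{Abstract.} Let $f_1,f_2\in\mathbb{Q}(x)$ be non-constant and not both linear polynomials. For almost all moduli $q$, we obtain an asymptotic formula for the number of solutions of the congruence
\[
f_1(p_1)+f_2(p_2)\equiv m\pmod q
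\]
in two primes $p_1,p_2<q$. The formula holds for all residues $m$ at once, apart from those for which the congruence degenerates into a linear one modulo a large prime divisor of $q$. In particular, for almost all odd $q$, every reduced residue is the sum of the inverses of two primes less than $q$. We also estimate Kloosterman sums with primes of length $q^{\vep}$. The estimate saves a power of $q$, is uniform in the coefficients, and holds outside a set of moduli of arbitrarily small density.

\vspace{0.2cm}

Bibliography: 20 titles.
}

\sect{1. Introduction.}

For an integer $q\ge2$, put $e_q(u)=e^{2\pi iu/q}$ and write $\overline n$ for the inverse of $n$ modulo $q$. A Kloosterman sum with primes is a sum of the form
\begin{equation}\label{W}
W_q(a,b;X)=\sum_{p\le X,\ p\nmid q}e_q(a\overline p+bp),\qquad (a,q)=1.
\end{equation}
Estimates for (\ref{W}) are due to E.~Fouvry and P.~Michel \cite{FM}, J.~Bourgain \cite{Bou}, M.Z.~Garaev \cite{Gar}, E.~Fouvry and I.E.~Shparlinski \cite{FS}, R.C.~Baker \cite{Bak} and M.A.~Korolev \cite{Kor}. All of them need $X$ to exceed $q^{1/2}$. So do the bounds for $\max_a|W_q(a,0;X)|$ on average over $q$ in \cite{FS}, \cite{Bak}, \cite{Irv}; shorter sums can be treated on average when $a$ is fixed \cite{DFI}. For a general rational function in the exponent and prime $q$, the range $X\ge q^{3/4+\vep}$ was reached in \cite{FKM}.

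A principal use of these estimates is to solve the congruence
\begin{equation}\label{kary}
f_1(p_1)+\ldots+f_k(p_k)\equiv m\pmod q
\end{equation}
in primes $p_j\le N$ with $N\le q$. Fouvry and Michel did this for prime $q$, nonlinear rational $f_j$ and $k=33$. M.E.~Changa and M.A.~Korolev \cite{CK} treated composite $q$ and
\[
f_j(x)=g(x)=a\overline x+bx .
\]
They counted the solutions for $k\ge7$, and for $k\ge3$ under the Generalized Riemann hypothesis.

This paper is devoted to the binary congruence
\begin{equation}\label{bin}
f_1(p_1)+f_2(p_2)\equiv m\pmod q,\qquad p_1,p_2\le N\le q.
\end{equation}
As in the binary Goldbach problem, bounds for the absolute values of exponential sums cannot settle it. By Parseval's identity they leave a remainder of order at least $\pi(N)$, while the expected number of solutions is about $\pi^2(N)/q$. The multiplicative analogue $p_1p_2\equiv m\pmod q$ is the subject of a conjecture of Erd\H{o}s, Odlyzko and S\'ark\"ozy; see \cite{BS} for recent work. We know of no earlier result on (\ref{bin}) with nonlinear $f_j$ that is uniform in $m$.

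Our main result is Theorem 5.1. For fixed $f_1,f_2$, not both linear, and $Q^{1-\delta}\le N\le Q$, it gives the expected formula for the number of solutions of (\ref{bin}) for all but $O(Q\delta\ln(1/\delta))$ moduli $Q<q\le2Q$. Here $\delta$ may be as small as a constant multiple of $\ln\ln Q/\ln Q$. There is no averaging over $m$: each non-exceptional modulus serves all non-degenerate residues. In Theorem 6.1 we apply this to
\[
g(p_1)+g(p_2)\equiv m\pmod q\qquad\text{and}\qquad p_1^n+p_2^n\equiv m\pmod q\quad(n\ge2).
\]
For almost all $q$ and every $m$ coprime to $q$, each of these congruences is solvable in primes less than $q$ as soon as it is solvable in reduced residues.

Our second result, Theorem 2.1, gives $|W_q(a,b;X)|\le Xq^{-c}$ for all $a$ coprime to $q$, all $b$ and all $q^{\vep}\le X\le q$, outside a set of moduli of arbitrarily small density. In it, $\overline x$ may be replaced by any rational function that is not a polynomial.

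Both proofs write $q=dr$ with a small prime $r$, fix $d$ and let $r$ vary. For this reason they say nothing about prime moduli. The difficulty is that the parameters $a,b,m$ change with $r$, even modulo $d$. In Section 2 we remove this dependence by the box principle and then use the $q$-analogue of van der Corput's method \cite{HB}, \cite{GR}.

For (\ref{bin}) we begin with the dispersion method in the form used by Y.~Zhang \cite{Zh}. The closest earlier work is that of J.~Maynard \cite{May} on bilinear forms supported on $xy\equiv m\pmod{dr}$. He allows an arbitrary $m$ for each $r$ when $x$ and $y$ have unequal sizes. For equal sizes, which is our situation, his estimate requires the class of $m$ modulo $d$ to be independent of $r$. To avoid this restriction we regroup the terms of the dispersion into small symmetric matrices and bound the traces of their sixth powers. The regrouping is modelled on the auxiliary graphs used by F.~Chung \cite{Ch} (see also \cite{AM}) to find even cycles in subgraphs of the hypercube.

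\head{Notations.} The letters $p,r,\ell$ denote primes, $e(t)=e^{2\pi it}$, and $\omega(q)$ is the number of distinct prime divisors of $q$. Each $f\in\mathbb{Q}(x)$ is written as $P/B$ with coprime $P,B\in\mathbb{Z}[x]$. Whenever $f(x)$ occurs in a congruence or an exponential modulo $q$, it means $P(x)\overline{B(x)}$, and the integers $x$ with $(xB(x),q)>1$ are omitted. The rational functions are fixed, and all constants may depend on them. A prime is called \emph{large} if it exceeds a suitable constant of this kind. Modulo a large prime, $P$ and $B$ remain coprime and keep their degrees.

\sect{2. Estimates of ``short'' Kloosterman sums with primes.}

We need three lemmas. The first of them is also used in the later sections.

\head{Lemma 2.1.} \emph{Let $\mathcal C$ be an affine algebraic set defined over $\F_p$ by at most $D$ equations of degree at most $D$ in at most $D$ variables. Suppose that all irreducible components of $\mathcal C$ over $\overline{\F}_p$ are curves, and that a linear form $L$ over $\F_p$ is non-constant on each of them. Then}
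\[
\sum_{z\in\mathcal C(\F_p)}e_p(L(z))\ll_D\sqrt p .
\]

This follows from \cite[Theorem 6]{Bom}. Applied to the graph of a non-constant rational function, it gives Weil's estimate.

\head{Lemma 2.2.} \emph{Suppose that $f\in\mathbb{Q}(x)$ is not a polynomial, $s\ge0$ is fixed, $R\ge R_0$ and $X\ge R^3$. Let $r,r_1,\ldots,r_s$ be distinct primes in $(R,2R]$, and let $\psi_i$ be a function of period $r_i$ with $|\psi_i|\le1$. Then, for $r\nmid a$,}
\[
\sum_{n\le X}e_r(af(n)+bn)\,\psi_1(n)\cdots\psi_s(n)\ll XR^{-2^{-s-1}}.
\]

\textsc{Proof.} Let $|\Psi|\le1$. Replace $n$ by $n+r_ih$, average over $1\le h\le r$ and apply Cauchy's inequality. This gives
\[
\Bigl|\frac1X\sum_{n\le X}\Psi(n)\psi_i(n)\Bigr|^2\ll\frac1r\sum_{|h|<r}\Bigl|\frac1X\sum_{n\le X}\Psi(n)\overline{\Psi(n+r_ih)}\Bigr|+\frac1R .
\]
We remove $\psi_1,\ldots,\psi_s$ one after another in this way. If $S$ is the sum in the lemma, then
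\[
\Bigl|\frac SX\Bigr|^{2^s}\ll\frac1{r^s}\sum_{|h_1|,\ldots,|h_s|<r}\Bigl|\frac1X\sum_{n\le X}e_r(F_h(n))\Bigr|+\frac1R,
\]
where
\[
F_h(x)=\sum_{J\subseteq\{1,\ldots,s\}}(-1)^{|J|}\bigl(af(x+t_J)+b(x+t_J)\bigr),\qquad t_J=\sum_{i\in J}r_ih_i .
\]
Let $x_0\in\overline{\F}_r$ be a pole of $f$. For all but $O(r^{s-1})$ tuples $h$, none of the points $x_0+t_J$ with $J\ne\varnothing$ is a pole of $f$. Then $F_h$ has a pole at $x_0$, and by Weil's estimate the mean over $n$ is $O(R^{-1/2})$. $\Box$

\vspace{0.2cm}

Fix such an $f$ and complex numbers $\alpha_n$ with $|\alpha_n|\le1$. Put
\[
S(q;X)=\max_{(a,q)=1}\ \max_b\ \Bigl|\sum_{n\le X}\alpha_ne_q(af(n)+bn)\Bigr| .
\]

\head{Lemma 2.3.} \emph{For every integer $t\ge1$ there is $c_0=c_0(t)>0$ such that, for $d\le R^t$ and $X\ge R^3$,}
\[
\sum_{R<r\le2R,\ r\nmid d}S(dr;X)\ll_t XR^{1-c_0}.
\]

\textsc{Proof.} We may assume that $R$ is large. Choose the extremal $a,b$ for each $r$ and apply the Chinese remainder theorem. The left-hand side is then at most $\sum_{n\le X}|F(n)|$, where
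\[
F(n)=\sum_re_d(a_rf(n)+b_rn)\,\phi_r(n),\qquad \phi_r(n)=c_re_r(a_r'f(n)+b_r'n),
\]
with $|c_r|=1$ and $r\nmid a_r'$.

Put $j=2t+1$. Divide the tuples $(r_1,\ldots,r_j)$ into at most $d^2$ classes $\mathcal T$ according to the residues of $\sum a_{r_i}$ and $\sum b_{r_i}$ modulo $d$. Within one class the exponential modulo $d$ is a common factor, so
\[
|F(n)|^j\le\sum_{\mathcal T}|F_{\mathcal T}(n)|,\qquad F_{\mathcal T}=\sum_{(r_1,\ldots,r_j)\in\mathcal T}\phi_{r_1}\cdots\phi_{r_j}.
\]
If two tuples are not permutations of one another, some prime occurs in them with different multiplicities. Lemma 2.2, with $s\le2j-1$, then applies to the corresponding term of $|F_{\mathcal T}|^2$. Hence
\[
\sum_{n\le X}|F_{\mathcal T}(n)|^2\ll X\bigl(|\mathcal T|+|\mathcal T|^2R^{-4^{-j}}\bigr).
\]
By Cauchy's inequality,
\[
\sum_{n\le X}|F(n)|^j\ll X\sum_{\mathcal T}\bigl(|\mathcal T|^{1/2}+|\mathcal T|R^{-4^{-j}/2}\bigr)\ll X\bigl(dR^{j/2}+R^{j-4^{-j}/2}\bigr).
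\]
Since $dR^{j/2}\le R^{j-1/2}$, H\"older's inequality gives the assertion with $c_0=4^{-j}/(2j)$. $\Box$

\vspace{0.2cm}

We shall use the standard sieve bound
\begin{equation}\label{sieve}
\#\{q\le2Q:\ q\text{ has no prime divisor in }(z,y]\}\ll Q\,\frac{\ln z}{\ln y}\qquad(2\le z<y\le Q).
\end{equation}

\head{Theorem 2.1.} \emph{Let $0<\vep,\eta<1$. There is $c=c(\vep,\eta)>0$ such that, for $Q\ge Q_0(\vep,\eta,f)$, all but $O(\eta Q)$ moduli $Q<q\le2Q$ satisfy}
\[
S(q;X)\le Xq^{-c}\qquad\textit{for every}\quad Q^{\vep}\le X\le2Q .
\]

\textsc{Proof.} Put $z=Q^{\vep\eta/3}$. By (\ref{sieve}), all but $O(\eta Q+Q/z)$ moduli have the form $q=dr$, where $r\nmid d$, $R<r\le2R$ and $R=2^iz<Q^{\vep/3}$, $i\ge0$. Here $d\le2Q/R\le R^t$ with $t=\lceil3/(\vep\eta)\rceil$.

Put $\Delta=z^{-c_0(t)/3}$, and consider the $O(\Delta^{-1}\ln Q)$ points $X_\nu=Q^\vep(1+\Delta)^\nu\le2Q$, $\nu\ge0$. For given $R,d,\nu$, Lemma 2.3 shows that $S(dr;X_\nu)>\Delta X_\nu$ for only $O(R\Delta^2)$ primes $r$. In total this excludes $O(Q\Delta\ln^2Q)=O(\eta Q)$ moduli. For the others, $S(q;X)\le2\Delta X+1$ in the whole range of $X$. $\Box$

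\head{Corollary.} \emph{Under the same assumptions, all but $O(\eta Q)$ moduli $Q<q\le2Q$ satisfy $|W_q(a,b;X)|\le Xq^{-c}$ for all $a$ coprime to $q$, all $b$ and all $q^\vep\le X\le q$.}

\vspace{0.2cm}

Indeed, take $f(x)=1/x$, and let $\alpha_n$ be the indicator of the primes.

\sect{3. Lines on the curve and linear relations between algebraic functions.}

From now on, $f_1,f_2\in\mathbb{Q}(x)$ are non-constant, and at least one of them is not a polynomial of degree one. We denote by $V(q,m)$ the number of solutions of
\[
f_1(x)+f_2(y)\equiv m\pmod q
\]
in reduced residues $x,y$. It is a multiplicative function of $q$.

Let $p$ be large. We call $c\in\overline{\F}_p$ \emph{degenerate modulo} $p$ if
\begin{equation}\label{deg}
f_1(x)+f_2(\lambda x+\mu)=c
\end{equation}
identically in $x$ for some $\lambda,\mu\in\overline{\F}_p$, $\lambda\ne0$. For a non-constant $f$, let $\Omega(f)\subset\overline{\F}_p$ consist of the values of $f$ at the finite zeros of $f'$, together with $f(\infty)$ if this value is finite. The set $\Omega(f)$ has $O(1)$ elements.

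\head{Lemma 3.1.} \emph{Modulo a large prime there is at most one degenerate value.}

\vspace{0.2cm}

\textsc{Proof.} If $\Omega(f)$ is empty, then $f(\infty)=\infty$, and $f'$ vanishes neither at a finite point nor at infinity. So $f'$ is constant and $f$ is linear. Now (\ref{deg}) implies $\Omega(f_1)=c-\Omega(f_2)$. These sets are therefore non-empty, and $c$ is the sum of their arithmetic means. $\Box$

\head{Lemma 3.2.} \emph{Let $r$ be a large prime and let $m$ be non-degenerate modulo $r$. Put}
\begin{equation}\label{K}
K(x,y)=\mathbf 1\bigl[f_1(x)+f_2(y)\equiv m\ (\mathrm{mod}\ r)\bigr]-\frac{V(r,m)}{r^2}.
\end{equation}
\emph{Then}
\[
K(x,y)=\sum_{s,t\bmod r}\gamma(s,t)\,e_r(sx+ty),\qquad \gamma(s,t)\ll r^{-3/2}.
\]

\textsc{Proof.} We have $\gamma(0,0)=0$. Write $f_i=P_i/B_i$ and consider the curve
\[
P_1(x)B_2(y)+P_2(y)B_1(x)=mB_1(x)B_2(y).
\]
It contains no line parallel to an axis, because the fractions $P_i/B_i$ are reduced and non-constant. It contains no other line, because $m$ is non-degenerate. So $sx+ty$ is non-constant on each component when $(s,t)\ne(0,0)$. Up to $O(1)$ points, the $\F_r$-points of the curve are the solutions of the congruence, and Lemma 2.1 applies. $\Box$

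\vspace{0.2cm}

In the next two lemmas $\ell$ is a large prime, $\F=\overline{\F}_\ell$, and $v$ is an indeterminate.

\head{Lemma 3.3.} \emph{Let $h_1,\ldots,h_{12}\in\mathbb{Q}(x)$ be fixed non-constant functions. Given $c_j\in\F$ and roots $z_j\in\overline{\F(v)}$ of the equations $h_j(z_j)=v-c_j$, put}
\[
W=\bigl\{\lambda\in\F^{12}:\ \lambda_1z_1+\ldots+\lambda_{12}z_{12}\in\F\bigr\}.
\]
\emph{As the $c_j$ and the $z_j$ vary, only $O(1)$ different spaces $W$ occur. The bound does not depend on $\ell$.}

\vspace{0.2cm}

\textsc{Proof.} Let $\Omega=\bigcup_j\Omega(h_j)$. If $h_j=P/B$ and $c\notin\Omega$, the polynomial $P-cB$ has degree $\max(\deg P,\deg B)$ and only simple roots. Therefore, above each finite point $v_0\notin c_j+\Omega$, the extension $\F(v,z_j)/\F(v)$ is unramified and $z_j$ is regular. Above infinity, $z_j/v$ is regular.

Join $i$ and $j$ if the sets $c_i+\Omega$ and $c_j+\Omega$ meet. Let $J$ run over the connected components of this graph. For $\lambda\in W$ put $Z_J=\sum_{j\in J}\lambda_jz_j$. Up to a constant, $Z_J$ also equals $-\sum_{j\notin J}\lambda_jz_j$. A finite point $v_0$ lies outside $c_j+\Omega$ either for all $j\in J$ or for all $j\notin J$. Hence $Z_J$ is regular above every finite point, and $\F(v,Z_J)/\F(v)$ is ramified only at infinity.

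The degree $n$ of this extension is $O(1)$, so it is less than $\ell$ and the ramification is tame. The Hurwitz formula gives $-2\le-2n+(n-1)$, that is, $n=1$. Thus $Z_J$ is a polynomial in $v$ of degree at most one.

It follows that $W$ is determined by the partition into components and by the spaces
\[
W_J=\Bigl\{\bigl((\lambda_j)_{j\in J},\mu\bigr):\ \sum_{j\in J}\lambda_jz_j-\mu v\in\F\Bigr\}.
\]
A substitution $v\mapsto v+c$, extended to $\overline{\F(v)}$, does not change $W_J$. So in computing $W_J$ we may assume that $c_j=0$ for one $j\in J$. Since $J$ is connected, there are then $O(1)$ possibilities for all $c_j$ and $z_j$ with $j\in J$. $\Box$

\head{Lemma 3.4.} \emph{Let $H\ge1$ and $\ell>12!\,H^{12}$. Suppose that no non-zero vector of a subspace $W\subset\F^{12}$ is supported on the pair of coordinates $\{i,j\}$. Then there are integers $\Delta,n_t,n_t'$, with $1\le\Delta\le12!\,H^{12}$, such that}
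\[
\Delta u_i=\sum_{t\ne i,j}n_tu_t,\qquad \Delta u_j=\sum_{t\ne i,j}n_t'u_t
\]
\emph{for every integer vector $u\in[-H,H]^{12}$ whose reduction modulo $\ell$ lies in $W$.}

\vspace{0.2cm}

\textsc{Proof.} If $u=0$ is the only such vector, there is nothing to prove. Otherwise take a maximal linearly independent system of such vectors as the rows of a matrix. Its minors are at most $12!\,H^{12}<\ell$ in absolute value, so the rows stay independent modulo $\ell$. By the assumption on $W$, they stay independent after the columns $i,j$ are deleted. Hence some maximal minor $\pm\Delta$ that avoids these two columns is non-zero. Cramer's rule expresses the columns $i,j$ through the columns of this minor. $\Box$

\sect{4. Estimate of a bilinear form.}

Let $R\ge R_0$, and let $d$ have a prime divisor $\ell\ge R^{80}$ with $\ell^2\nmid d$. Let $\rho\ge1$ be such that every congruence $f_i(x)\equiv c\pmod{d'}$ with $d'\mid d$, $i=1,2$, has at most $\rho$ solutions.

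Let $\cR$ be a set of primes in $(R,2R]$ that do not divide $d$. For each $r\in\cR$ take an arbitrary integer $m_r$ that is non-degenerate modulo $r$ and modulo $\ell$. Let $K_r$ be the function (\ref{K}) with $m=m_r$. For complex numbers $|\alpha_x|,|\beta_y|\le1$, put
\[
D_r=\sum_{\substack{1\le x,y\le N\\ f_1(x)+f_2(y)\equiv m_r\ (\mathrm{mod}\ d)}}\alpha_x\beta_yK_r(x,y).
\]

\head{Theorem 4.1.} \emph{If $T=N/d$ satisfies $R^{1/2}\le T\le2R$, then}
\[
\sum_{r\in\cR}|D_r|\ll\rho^2NR^{11/12}\ln\ell .
\]

\textsc{Proof.} The interval $[-N,2N]$ contains $O(T)$ integers from each class modulo $d$ and $O(1)$ integers from each class modulo $dr$. Also $V(r,m_r)\ll r$. Hence, for any $y$ and $c$,
\begin{equation}\label{row}
\sum_{\substack{-N\le x\le2N\\ f_1(x)\equiv c\ (\mathrm{mod}\ d)}}|K_r(x,y)|\ll\rho ,
\end{equation}
and the same holds with the roles of the variables exchanged. In particular $D_r\ll\rho N$, so the trivial bound for the sum in the theorem is $\rho NR$.

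\head{Two reductions.} Apply Lemma 3.3 with $h_1=\ldots=h_6=f_1$ and $h_7=\ldots=h_{12}=-f_2$. Then apply Lemma 3.4 with $H=(2R)^6$ to each of the resulting spaces $W$ and each pair of coordinates that satisfies its hypothesis. We obtain $O(1)$ integers $\Delta<R^{80}$. Only $O(1)$ primes of $\cR$ divide one of them, and these primes contribute $O(\rho N)$. So we may assume that
\begin{equation}\label{red1}
\text{no prime of $\cR$ divides any of the numbers $\Delta$.}
\end{equation}

Next, the non-zero residues modulo $\ell$ are covered by the $O(\ln\ell)$ intervals $(\ell/3,2\ell/3)$ and $\pm(2^{-i}\ell/3,\,2^{1-i}\ell/3]$, $i\ge1$. None of these intervals contains a solution of $u+u'\equiv u''\pmod\ell$. If $\F_\ell$ contains a degenerate value $c$, we split $\cR$ according to the interval that contains $m_r-c$. By Lemma 3.1, at the cost of a factor $O(\ln\ell)$ we may assume that
\begin{equation}\label{red2}
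m_r+m_{r'}-m_{r''}\ \text{ is non-degenerate modulo $\ell$ for all }r,r',r''\in\cR .
\end{equation}

\head{Regrouping of the dispersion.} Write $\Sigma=\sum_r|D_r|=\sum_rc_rD_r$ with $|c_r|=1$, and set $\alpha_x=0$ outside $[1,N]$. Fix a smooth function $0\le w\le1$ that is supported on $[-1,2]$ and equals $1$ on $[0,1]$. By Cauchy's inequality in $y$,
\[
\Sigma^2\le N\sum_{r,r'}c_r\overline{c_{r'}}\sum_{x,x',y}w(y/N)\,\alpha_x\overline{\alpha_{x'}}\,K_r(x,y)K_{r'}(x',y),
\]
where the inner sum is subject to
\begin{equation}\label{two}
f_1(x)+f_2(y)\equiv m_r,\qquad f_1(x')+f_2(y)\equiv m_{r'}\pmod d .
\end{equation}
By (\ref{row}), the terms with $r=r'$ contribute $O(\rho^2N^2R)$. Denote the contribution of the others by $N\Sigma_1$.

We sort the terms of $\Sigma_1$ by the residue $v\equiv m_r+m_{r'}-f_2(y)\pmod d$. The conditions (\ref{two}) become
\[
f_1(x)\equiv v-m_{r'},\qquad f_1(x')\equiv v-m_r\pmod d .
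\]
Thus $x$ is now tied to $r'$, and $x'$ to $r$.

For each $v$ we define a real symmetric matrix $G_v$. Its rows and columns are indexed by the pairs $(r,x)$ with $r\in\cR$, $-N\le x\le2N$ and $f_1(x)\equiv v-m_r\pmod d$. There are $O(\rho RT)$ such pairs. The entry at $\bigl((r_1,x_1),(r_2,x_2)\bigr)$ is zero if $r_1=r_2$, and otherwise equals
\[
\sqrt{w(x_1/N)w(x_2/N)}\sum_{f_2(y)\equiv m_{r_1}+m_{r_2}-v\ (\mathrm{mod}\ d)}w(y/N)\,K_{r_2}(x_1,y)K_{r_1}(x_2,y).
\]
The part of $\Sigma_1$ with a given $v$ is the value of the Hermitian form $G_v$ at the vector with coordinates $\overline{c_r}\alpha_x$. Since $\|G_v\|^6\le\tr G_v^6$, H\"older's inequality gives
\[
\Sigma_1\ll\rho RT\sum_{v\bmod d}\|G_v\|\le\rho RN\Bigl(\frac1d\sum_{v\bmod d}\tr G_v^6\Bigr)^{1/6}.
\]
We shall prove that
\begin{equation}\label{trace}
\frac1d\sum_{v\bmod d}\tr G_v^6\ll\rho^{12}R^5 .
\end{equation}
This gives $\Sigma^2\ll\rho^3N^2R^{11/6}$, which implies the theorem.

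\head{Expansion of the trace.} Take the indices modulo $6$ and write $m_i=m_{r_i}$. The left-hand side of (\ref{trace}) is the sum, over the tuples $(r_1,\ldots,r_6)\in\cR^6$ with $r_i\ne r_{i+1}$, of the quantities
\[
\Theta=\frac1d\sum_{v\bmod d}\ \sum_{x_1,y_1,\ldots,x_6,y_6}\ \prod_{i=1}^6w\Bigl(\frac{x_i}N\Bigr)w\Bigl(\frac{y_i}N\Bigr)K_{r_{i+1}}(x_i,y_i)K_{r_i}(x_{i+1},y_i),
\]
where
\begin{equation}\label{curve}
f_1(x_i)\equiv v-m_i,\qquad -f_2(y_i)\equiv v-m_i-m_{i+1}\pmod d .
\end{equation}
There are $O(\rho T)$ choices for $x_1$. Using (\ref{row}) for the other eleven variables, we get $\Theta\ll\rho^{12}R$. So the $O(R^4)$ tuples with at most four distinct primes give an admissible contribution to (\ref{trace}). It remains to show that
\begin{equation}\label{Theta}
\Theta\ll\rho^{12}R^{-1}
\end{equation}
for a tuple with at least five distinct primes.

Expand the twelve factors $K_r$ by Lemma 3.2. The product of the twelve coefficients is $O(R^{-18})$. Let $z$ run over the variables $x_1,y_1,\ldots,x_6,y_6$. Each $z$ occurs in two factors, and we denote by $n_z$ the least common multiple of their two primes. Then $z$ enters through an exponential $e(\theta_zz)$ with $\theta_z\in n_z^{-1}\mathbb{Z}/\mathbb{Z}$. Each value of $\theta_z$ comes from $O(R^2/n_z)$ pairs of frequencies.

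Let $\widehat w(\xi)=\int w(t)e(-\xi t)\,dt$. By Poisson summation,
\[
\sum_{z\equiv z_0\ (\mathrm{mod}\ d)}w(z/N)e(\theta z)=T\sum_{j\in\mathbb{Z}}\widehat w\bigl(T(j-d\theta)\bigr)e_d(jz_0).
\]
Put $\xi_z=j-d\theta_z$. Since $(n_z,d)=1$, this number runs once through $n_z^{-1}\mathbb{Z}$ as $j$ and $\theta_z$ vary. Moreover $j\equiv\xi_z\pmod d$ if the denominator is inverted modulo $d$. Therefore
\begin{equation}\label{dual}
\Theta\ll R^6\sum_{\xi}|E(\xi)|\prod_z\nu_z(\xi_z),\qquad \nu_z(\xi_z)=\frac T{n_z}\,|\widehat w(T\xi_z)|,
\end{equation}
where $\xi=(\xi_z)$ and
\[
E(\xi)=\frac1d\sum e_d\Bigl(\sum_z\xi_zz\Bigr).
\]
The outer sum in $E(\xi)$ is taken over all residues $v,x_i,y_i$ modulo $d$ that satisfy (\ref{curve}).

Regard $\nu_z$ as a measure on $n_z^{-1}\mathbb{Z}$. Since $\widehat w$ decreases rapidly and $R^{1/2}\le T\le2R$, it has three properties:

(a) its total mass is $O(1)$;

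(b) the set $|\xi_z|>1$ has mass $O(R^{-7})$;

(c) if $n_z=rr'$, then the set where $n_z\xi_z$ lies in a given class modulo $r$ has mass $\ll(T/n_z)(1+r'/T)\ll R^{-1}$.

\head{The sum modulo $d$.} By the Chinese remainder theorem, $E(\xi)$ is a product of two normalized sums, to the moduli $d/\ell$ and $\ell$. The first is at most $\rho^{12}$ in absolute value, and the second is $O(1)$.

After the denominators are cleared, (\ref{curve}) modulo $\ell$ is a system of twelve equations in thirteen variables, with finitely many solutions for each $v$. So its components are curves on which $v$ is non-constant. On a component, the $x_i$ and $y_i$ are algebraic functions of $v$ as in Lemma 3.3. The linear forms in these functions that are constant on the component make up the corresponding space $W$. By Lemma 2.1, $E(\xi)\ll\rho^{12}\ell^{-1/2}$ unless the reduction of $\xi$ modulo $\ell$ lies in one of these $O(1)$ spaces.

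In view of (\ref{dual}), (a) and (b), the bound (\ref{Theta}) will follow once we prove, for each such $W$, that
\begin{equation}\label{mass}
\sum_{\substack{\xi\bmod\ell\,\in W\\ \max|\xi_z|\le1}}\ \prod_z\nu_z(\xi_z)\ll R^{-7}.
\end{equation}

\head{Proof of} (\ref{mass}). No non-zero vector of $W$ is supported on a pair $\{x_i,y_j\}$. Otherwise, as neither function is constant, we would have $y_j=\lambda x_i+\mu$ with $\lambda\ne0$. By (\ref{curve}) this gives
\[
f_1(x_i)+f_2(\lambda x_i+\mu)=m_j+m_{j+1}-m_i ,
\]
contrary to (\ref{red2}). So Lemma 3.4 applies to each such pair and to the integer vector $u=r_1\cdots r_6\,\xi$.

At least four primes occur exactly once in the tuple. Choose four of them. After a cyclic shift we may assume that their indices lie in $\{1,\ldots,5\}$. Let $r_i$ be a chosen prime. It divides $n_z$ only for
\[
z=x_{i-1},\quad y_{i-1},\quad x_{i+1},\quad y_i ,
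\]
and each of these four numbers $n_z$ is a product of two distinct primes.

By Lemma 3.4 for the pair $\{x_{i+1},y_i\}$, both $\Delta\xi_{x_{i+1}}$ and $\Delta\xi_{y_i}$ are fixed integer combinations of the other ten coordinates. Of these ten, only $\xi_{x_{i-1}}$ and $\xi_{y_{i-1}}$ can have $r_i$ in the denominator. By (\ref{red1}), these two coordinates therefore determine the class of $n_z\xi_z$ modulo $r_i$ for $z=x_{i+1}$ and for $z=y_i$.

Arrange the coordinates in the order
\[
x_6,\ y_6,\ x_1,\ y_1,\ x_2,\ y_2,\ \ldots,\ x_5,\ y_5 .
\]
A chosen index $i\le4$ restricts the two coordinates $x_{i+1},y_i$ in terms of earlier ones. The index $i=5$ restricts $y_5$ in this way. Thus at least seven coordinates are confined to a residue class once the earlier coordinates are given. Summing from the last coordinate to the first and using (a) and (c), we obtain (\ref{mass}). This proves (\ref{Theta}), (\ref{trace}) and the theorem. $\Box$

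\sect{5. Application to the congruence with two primes.}

Let $I(N;q,m)$ be the number of solutions of (\ref{bin}) in primes $p_1,p_2\le N$. The singular series of the problem is
\[
\varkappa(q,m)=\frac{qV(q,m)}{\varphi^2(q)} .
\]
The only information about primes in progressions that we need is the Barban--Davenport--Halberstam theorem.

\head{Lemma 5.1.} \emph{For any $A>0$ there is $A'>0$ such that}
\[
\sum_{d\le N(\ln N)^{-A'}}\sigma(d)\ll_A\frac{N^2}{(\ln N)^{A}},\qquad\textit{where}\quad\sigma(d)=\sum_{\substack{x\bmod d\\ (x,d)=1}}\Bigl(\pi(N;d,x)-\frac{\pi(N)}{\varphi(d)}\Bigr)^2 .
\]

This follows by partial summation from the form given in \cite[Ch.~29]{Dav}.

\head{Theorem 5.1.} \emph{Let $f_1,f_2\in\mathbb{Q}(x)$ be non-constant and not both polynomials of degree one, and let $A>0$. There is a constant $C=C(A,f_1,f_2)$ with the following property. Suppose that $Q$ is sufficiently large and}
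\[
C\,\frac{\ln\ln Q}{\ln Q}\le\delta\le\frac12,\qquad Q^{1-\delta}\le N\le Q .
\]
\emph{Then, for all but $O(Q\delta\ln(1/\delta))$ moduli $Q<q\le2Q$, the formula}
\[
I(N;q,m)=\frac{\pi^2(N)}q\Bigl(\varkappa(q,m)+O\bigl((\ln Q)^{-A}\bigr)\Bigr)
\]
\emph{holds for every integer $m$ that is non-degenerate modulo each prime divisor $p>Q^{\delta}$ of $q$. The implied constants depend only on $A,f_1,f_2$.}

\vspace{0.2cm}

\textsc{Proof.} Put $\cL=\ln Q$, $z=Q^{50\delta}$ and $u=2\ln(1/\delta)$. Note that $Q^\delta\ge\cL^C$. We may assume that $z<Q^{1/(80u)}$, since otherwise $\delta u\gg1$ and there is nothing to prove. Let $s(q)$ be the squarefull part of $q$.

\head{Factorization of the modulus.} We discard three sets of moduli.

(i) Those with no prime divisor above $Q^{1/u}$. Their number is $O(Qe^{-u/2})=O(\delta Q)$ by \cite[Ch.~III.5, Th.~1]{Ten}.

(ii) Those with no prime divisor in $(z,Q^{1/(80u)}]$. Their number is $O(\delta uQ)$ by (\ref{sieve}).

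(iii) Those that violate one of the conditions
\begin{equation}\label{typ}
s(q)\le\cL^2,\qquad \omega(q)\le3\ln\cL .
\end{equation}
Their number is $O(Q/\cL)$. For the second condition this follows from $\sum_{q\le2Q}2^{\omega(q)}\ll Q\cL$.

Every remaining modulus has the form $q=dr$, where $R<r\le2R$, $R=2^iz$ with $i\ge0$, and the greatest prime divisor $\ell$ of $d$ exceeds $r^{80}$. Since $z>\cL$, we have $r\nmid d$ and $\ell^2\nmid d$. A congruence $f_i(x)\equiv c$ has $O(1)$ solutions modulo a prime. So by (\ref{typ}) we may take $\rho=\cL^{C_1}$ in Section 4, with $C_1=C_1(f_1,f_2)$. Finally, $Q/(2R)<d\le2Q/R$, and hence
\[
R^{1/2}\le\tfrac12RQ^{-\delta}\le N/d\le2R .
\]

\head{Passage from $q$ to $d$.} Fix $R$ and $d$. Let $\cR$ be the set of primes $r\in(R,2R]$, $r\nmid d$, for which the inequality
\begin{equation}\label{step}
\Bigl|I(N;dr,m)-\frac{V(r,m)}{r^2}\,I(N;d,m)\Bigr|\le NR^{-1/24}
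\end{equation}
fails for some $m=m_r$ that is non-degenerate modulo $r$ and $\ell$. If $\alpha$ and $\beta$ are the indicator of the primes, the left-hand side of (\ref{step}) with $m=m_r$ is $|D_r|$. By Theorem 4.1,
\[
|\cR|\ll\cL^{2C_1+1}R^{23/24}.
\]
Summing over $d$ and $R$, we find that the number of moduli $dr$ with $r\in\cR$ is
\[
\ll Q\cL^{2C_1+1}z^{-1/24}\le Q^{1-2\delta}\cL^{2C_1+1}\ll Q/\cL ,
\]
provided that $C$ is large. We discard these moduli as well. For the others, (\ref{step}) holds for every $m$ allowed in the theorem. Its right-hand side is at most $NQ^{-2\delta}\ll N^2q^{-1}\cL^{-C}$.

\head{The calculation of} $I(N;d,m)$. Put $A_1=A+C_1+2$. Since $2Q/R\le2NQ^{-49\delta}$, Lemma 5.1 gives, for large $C$,
\[
\sum_{d\le2Q/R}\sigma(d)\ll N^2\cL^{-2A_1-2}.
\]
Hence $\sigma(d)\le N^2d^{-1}\cL^{-2A_1}$ for all but $O(QR^{-1}\cL^{-2})$ values $d\le2Q/R$. Each such exceptional $d$ gives $O(R)$ moduli, and there are $O(\cL)$ values of $R$. So we discard $O(Q/\cL)$ further moduli.

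Now $I(N;d,m)$ is the sum of $\pi(N;d,x)\pi(N;d,y)$ over the $V(d,m)$ solutions $(x,y)$ modulo $d$. Each $x$ and each $y$ occurs in at most $\rho$ solutions. By Cauchy's inequality,
\[
I(N;d,m)-V(d,m)\frac{\pi^2(N)}{\varphi^2(d)}\ll\rho\Bigl(\pi(N)\sqrt{\frac{\sigma(d)}{\varphi(d)}}+\sigma(d)\Bigr)\ll\frac{N^2}d\,\cL^{-A-2}.
\]
We insert this into (\ref{step}) and use $V(r,m)\ll r$. This gives
\[
I(N;q,m)=\Bigl(1-\frac1r\Bigr)^2\frac{\pi^2(N)}q\,\varkappa(q,m)+O\Bigl(\frac{N^2}q\,\cL^{-A-2}\Bigr).
\]
Since $\varkappa(q,m)\ll\rho q/\varphi(q)\ll\cL^{C_1+1}$ and $r>\cL^C$, the factor $(1-1/r)^2$ may be omitted. As $N\ll\pi(N)\cL$, the proof is complete. $\Box$

\head{Remark.} The implied constants are ineffective because of Lemma 5.1. The bound for the exceptional set cannot be lowered to $o(\delta Q)$ without progress for prime moduli. Indeed, $\gg\delta Q$ of the moduli have a prime divisor $\ell>N=Q^{1-\delta}$. For them, a solution of (\ref{bin}) is also a solution modulo $\ell$ in primes less than $\ell$.

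\sect{6. Lower bound for the singular series and solvability.}

The formula of Theorem 5.1 is asymptotic when $\varkappa(q,m)$ is at least a fixed negative power of $\ln Q$. We check this for the two congruences named in the Introduction.

\head{Lemma 6.1.} \emph{Let $f_1=f_2=f$, where either $f(x)=a/x+bx$ with integers $a\ne0$ and $b$, or $f(x)=x^n$ with $n\ge2$. If $p$ is large and $p\nmid m$, then $m$ is non-degenerate modulo $p$, and $V(p,m)\ge p/2$.}

\vspace{0.2cm}

\textsc{Proof.} In the first case, comparison of the poles and residues in (\ref{deg}) gives $\mu=0$, $\lambda=-1$, and then $c=0$. So $m$ is non-degenerate. As in the proof of Lemma 3.2, the curve
\[
(x+y)(a+bxy)=mxy
\]
contains no line. Its degree is two or three, so it is absolutely irreducible.

In the second case, the projective closure of the curve $x^n+y^n=m$ is smooth. So the curve is absolutely irreducible and contains no line.

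In both cases Weil's theorem gives $V(p,m)=p+O(\sqrt p)$. $\Box$

\head{Theorem 6.1.} \emph{Let $f$ be as in Lemma} 6.1, \emph{and let $Q,\delta,N$ satisfy the conditions of Theorem} 5.1 \emph{with $A=7$. Then all but $O(Q\delta\ln(1/\delta))$ moduli $Q<q\le2Q$ have the following property. If $(m,q)\le\ln Q$ and the congruence $f(x)+f(y)\equiv m\pmod q$ is solvable in reduced residues, then it is solvable in primes not exceeding $N$, and}
\[
I(N;q,m)=\varkappa(q,m)\,\frac{\pi^2(N)}q\Bigl(1+O\Bigl(\frac1{\ln Q}\Bigr)\Bigr).
\]

\textsc{Proof.} We may assume that $q$ satisfies (\ref{typ}) and is not exceptional in Theorem 5.1. No prime divisor $p>Q^\delta$ of $q$ divides $m$, so by Lemma 6.1 that theorem applies to $m$. Each local factor of $V(q,m)$ is at least $1$. We use Lemma 6.1 for the large primes $p\nmid m$ that divide $q$ exactly once. This gives
\[
\varkappa(q,m)\ge\frac{V(q,m)}q\gg\frac1{s(q)\,(m,q)\,2^{\omega(q)}}\ge\cL^{-6},
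\]
and the assertion follows. $\Box$

\head{Corollary.} \emph{For all odd $q\le Q$, with $O(Q(\ln\ln Q)^2/\ln Q)$ exceptions, every residue $m$ coprime to $q$ has the form}
\[
m\equiv\overline p_1+\overline p_2\pmod q,\qquad p_1,p_2<q .
\]

\textsc{Proof.} Every residue to an odd modulus is a sum of two reduced residues. It remains to apply Theorem 6.1 to $f(x)=1/x$ on dyadic intervals, with the least admissible $\delta$. $\Box$

\head{Remark.} Some condition on $m$ is necessary. For $m\equiv0\pmod q$, the congruence of the Corollary says that $p_1+p_2=q$, and for odd $q$ this is impossible unless $q-2$ is prime.

\renewcommand{\refname}{\normalsize References}
\end{document}
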